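\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmn}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\hm}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\LL}{ll}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title[Sets of positive length and the iterated logarithm]
{Mapping sets of positive length onto a segment: Lipschitz up to an iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

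\begin{abstract}
Let $q>4$. Every Borel set of positive linear measure in a Euclidean space maps onto
$[0,1]$ with modulus of continuity $r(\log\log\frac1r)^q$. If its Hausdorff measure
with gauge $r/(\log\log\frac1r)^q$ is positive, the map can be taken Lipschitz.
The same holds in analytic metric spaces of finite Nagata dimension.
Both statements are false for $q<1$, already in the plane.

The negative result extends to all dimensions. In particular, for every $n$ there is
a compact Ahlfors $n$-regular set in $\Rset^{n+1}$ with no Lipschitz map onto $[0,1]^n$.
\end{abstract}

\maketitle

\section{Introduction}

A compact set of positive measure on the line is carried onto a segment by its
distribution function, which is Lipschitz. A conjecture of Kolmogorov~\cite{Kol}
from 1932 would give such a map for every compact set of positive linear measure in a
Euclidean space (see~\cite{KMZ} for the history). Vitushkin, Ivanov and
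Melnikov~\cite{VIM,Kel} refuted it by a planar example. Sets of full dimension
behave better: answering a question of Laczkovich, G\'asp\'ar~\cite{Gas} recently
proved that every set of positive Lebesgue measure in $\Rset^n$ has a Lipschitz map
onto $[0,1]^n$. The case $n=2$ was due to Preiss.

In positive codimension one has to assume more or conclude less. This leads to two
problems, which go back to~\cite{KMZ} and~\cite{Zin}:
\begin{itemize}
\item how large, in terms of Hausdorff measures, must a set be to have a Lipschitz map
onto $[0,1]^n$;
\item how close to Lipschitz can the map be if we only know that $\hm^n(X)>0$?
\end{itemize}
Keleti, M\'ath\'e and Zindulka~\cite{KMZ}, using the ultrametric subsets of Mendel and
Naor~\cite{MN}, showed that Hausdorff dimension greater than $n$ is large enough.
In Euclidean spaces, the projection theorem for measures of finite
energy~\cite[Chapter~9]{Mat}, followed by G\'asp\'ar's theorem, lowers the requirement
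to positive measure for the gauge $r^n/(\log\frac1r)^{1+\eps}$. As for the second
problem, Zindulka~\cite{Zin} obtained, under a weak doubling condition, surjections that
are $\beta$-H\"older for all $\beta<1$. For doubling spaces his method loses a power
of $\log\frac1r$.

The logarithm is a natural limit of these methods. An energy is a sum over all scales,
and so is the mass removed when a set is made ultrametric. We show that for $n=1$, the
case of the classical counterexample, the truth is exponentially smaller.
The following is a simplified form of Theorem~\ref{main}.

\begin{thmn}
Let $X$ be a Borel set in a Euclidean space and let $q>4$.
\begin{enum}
\item If $\hm^1(X)>0$, then $X$ maps onto $[0,1]$ with modulus of continuity
$O\bigl(r(\log\log\frac1r)^q\bigr)$.
\item If $\hm^g(X)>0$ for $g(r)=r/(\log\log\frac1r)^q$, then $X$ has a Lipschitz map
onto $[0,1]$.
\end{enum}
\end{thmn}

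The iterated logarithm cannot be removed. The next statement is contained in
Theorem~\ref{example}, which also shows that (ii) fails for $q<1$.

\begin{thmn}
For every $n$ and $0\leq q<1/n$ there is a compact Ahlfors $n$-regular set
$X\subs\Rset^{n+1}$ such that every map $X\to\Rset^n$ with modulus of continuity
$O\bigl(r(\log\log\frac1r)^q\bigr)$ has image of measure zero.
\end{thmn}

Thus for $n=1$ both problems are solved up to the power of the iterated logarithm.
We do not determine that power, and we have no matching positive result for $n\geq2$.
Ahlfors regular \emph{metric spaces} without Lipschitz maps onto a cube of the same
dimension are known, cf.~\cite[Section~8]{Dav}. We know of no earlier example
in a Euclidean space.

The positive result is proved in two stages. In Section~\ref{sec:str} we decompose a
measure into a hierarchy of sets, each with a Lipschitz coordinate in which the measure
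has bounded density. In Section~\ref{sec:ord} a random schedule merges these coordinates
into a single ordering. Mass that an ultrametric construction would remove is kept
and dealt with at a finer scale. Its amount is governed by a subcritical branching
process, so the loss per scale is exponentially small in a power of the Lipschitz
constant. This is the source of the second logarithm. The mapping theorem is deduced in
Section~\ref{sec:map}, the examples are built in Section~\ref{sec:ex}, and
Section~\ref{sec:rem} has comments and questions.

The idea of cutting along many light level sets at once is borrowed from Rao and
Richa~\cite{RR}, who obtained a $\log\log$ approximation for linear arrangements of planar
graphs. Other debts are recorded where they occur.
\smallskip

All spaces are separable metric spaces, with metric $d$. We write $|E|$ for Lebesgue
measure, $\hm^g$ for the Hausdorff measure with gauge $g$, $\Ex$ for expectation,
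$s_+=\max\{s,0\}$, and
$$
  \LL(r)=\log\log(e^e+1/r).
$$
A map $f$ has \emph{modulus} $\omega$ if $|f(x)-f(x')|\leq C\omega(d(x,x'))$ for
some constant $C$. A compact set $X$ is \emph{Ahlfors $n$-regular} if
$\hm^n(X\cap B(x,r))\asymp r^n$ for $x\in X$ and $r\leq\diam X$.

\section{Strands and blocks}\label{sec:str}

\subsection*{Finite Nagata dimension}

We use the following form of the definition, cf.~\cite{LS}.

\begin{defn}\label{nag}
A space has \emph{finite Nagata dimension} if there is an integer $D$ such that for every
$r>0$ it can be partitioned into Borel sets of diameter at most $Dr$, painted with $D$
colors, so that distinct sets of the same color are at distance at least $r$.
\end{defn}

Doubling spaces, and thus subsets of Euclidean spaces, have this property: color the
Voronoi cells of a maximal $r$-separated set.

In this section and the next one, $X$ is a compact space as in Definition~\ref{nag}
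and $\mu$ is a nonzero Borel measure on $X$. We assume that
\begin{gather}
  \mu(E)\leq\diam E\quad\text{for all Borel sets $E$},\tag{F}\label{F}\\
  |f(X)|=0\quad\text{for every Lipschitz $f:X\to\Rset$}.\tag{Z}\label{Z}
\end{gather}
Assumption~\eqref{Z} will cost nothing, since a space that violates it maps onto a segment.
Positive constants $C,c$ depend only on $D$ and may change from line to line.
We fix an integer $M$, large in terms of $D$, and put
$$
  \tau=\log M,\qquad A=200.
$$

\begin{lem}\label{gaps}
Let $Y\subs X$ be Borel and $r>0$. There are finitely many Borel subsets of $Y$ of
diameter at most $r$, at mutual distances at least $r/M$, that cover $Y$ up to measure
$C\mu(Y)/M$.
\end{lem}
\begin{proof}
Take the partition for $s=r/(D+1)$ and let $U_i$ be the union of the sets of color $i$.
By pigeonholing there is $s_i\in[0,s/4]$ such that
$\{x\in Y:s_i<\dist(x,U_i)<s_i+r/M\}$ has measure at most $C\mu(Y)/M$. Delete these $D$
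sets. For each remaining $x$ take the first $i$ with $\dist(x,U_i)\leq s_i$ and attach $x$
to the nearest set of color $i$. The resulting classes are as required.
\end{proof}

\subsection*{Spreading a slab}

The next lemma spreads a measure over $O(\tau)$ dyadic scales, at a cost polynomial in
$\tau$. It uses colored bumps as in Assouad's embedding~\cite{Ass}, with random
coefficients.

\begin{lem}\label{spread}
There are constants $B$ and $C_0$ such that the following holds with $\Lambda=C_0\tau^3$.
Let $Y\subs X$ be Borel, let $u:Y\to(0,\ell)$ be $1$-Lipschitz, and put
$\rho=\min\{u,\ell-u\}$. Suppose that $\mu\{\rho\leq s\}\leq2\Lambda s$ for all $s>0$.
Then there are a $1$-Lipschitz $w:Y\to\Rset$ and Borel sets
$S_1,\dots,S_B\subs\{\rho\geq\ell/M\}$ such that
\begin{enum}
\item the sets $S_i$ are at mutual distances at least $\ell/M^2$ and cover $Y$ up to
measure $C\Lambda\ell/M$;
\item $\mu\{w\leq w(x)\}\leq6\Lambda u(x)$ and
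$\mu\{w\geq w(x)\}\leq6\Lambda(\ell-u(x))$ for $x\in Y$;
\item $\mu\{w\in I\}\leq C\Lambda|I|$ and $\mu(S_i\cap\{w\in I\})\leq\Lambda|I|/20$ for
all intervals with $|I|\geq\ell/M^7$.
\end{enum}
\end{lem}
\begin{proof}
Apply Lemma~\ref{gaps} to $\{\rho\geq\ell/M\}$ with $r=\ell/M$. Give the resulting
sets independent uniform labels from $\{1,\dots,B\}$, and let $S_i$ be the union of those
labeled $i$. Since $\mu(Y)\leq\Lambda\ell$, (i) holds.

Put $\ell_j=2^{-j}\ell$ for $1\leq j\leq j_1$, where $j_1\leq C\tau$ is the first index
with $\ell_{j_1}\leq\ell/M^7$. Let $a_j(x)$ be the length of
$[0,\rho(x)]\cap[\ell_j,2\ell_j]$. Then
$$
  \sum_ja_j\leq\rho,\qquad\sum_j|a_j(x)-a_j(x')|\leq d(x,x').
$$
Let $\mathcal Q_j$ be the colored partition for $r=2\tau\ell_j$. For $Q\in\mathcal Q_j$ put
$\phi_Q=(1-\dist(\cdot,Q)/(\tau\ell_j))_+$. Bumps of the same level and color are positive
on disjoint sets. With independent $\zeta_Q$ uniform in $[-\frac1{2D},\frac1{2D}]$, define
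$$
  u'=u+\sum_ja_j\sum_{Q\in\mathcal Q_j}\zeta_Q\phi_Q.
$$
Then $|u'-u|\leq\rho/2$, and $u'$ has Lipschitz constant at most
$\frac32+j_1/\tau\leq C'$. Let $w=u'/C'$. If $w(x')\leq w(x)$, then $u(x')\leq3u(x)$.
This and the symmetric statement give (ii).

Fix an interval $I$ of length $\ell_{j_1}$ and let $Z=\mu\{u'\in I\}/|I|$. If
$\rho(x)\geq2\ell_j$, then $u'(x)$ contains the independent summand $\ell_j\zeta_Q$, where
$x\in Q\in\mathcal Q_j$. Hence $u'(x)\in I$ with probability at most
$C|I|/\max\{\rho(x),|I|\}$. All points for which this probability is positive have
comparable values of $\max\{\rho(x),|I|\}$. Thus the hypothesis gives
$\Ex Z\leq C\Lambda$.

Reveal the coefficients in $Dj_1$ rounds, level by level from $j=1$, and one color at a
time. Let $Z'$ and $Z''$ be the conditional expectations of $Z$ before and after a round
of level $j$. Given the past, $Z''$ is a nonnegative constant plus a sum of independent
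nonnegative terms, one for each set $\{a_j\phi_Q>0\}$ of the round. By~\eqref{F} such
a set has measure at most $C\tau\ell_j$. If $j<j_1$, then $a_{j+1}=\ell_{j+1}$ on it,
and level $j+1$ is still hidden. If $j=j_1$, then $|I|=\ell_j$. In both cases each term
is at most $C\tau$. Therefore, for $0<\beta\leq c/\tau$,
$$
  \Ex\bigl[e^{\beta Z''}\mid\text{past}\bigr]\leq\exp\bigl((\beta+C\tau\beta^2)Z'\bigr).
$$
Iterating over the $O(\tau)$ rounds we get $\Ex e^{\beta Z}\leq e^{2\beta\Ex Z}$ for
$\beta=c/\tau^2$. So $Z\leq2\Ex Z+C\tau^3$, except with probability $M^{-10}$.

The same applies to $\mu(S_i\cap\{u'\in I\})/|I|$, whose mean is at most $C\Lambda/B$.
Reveal the labels in one extra round, right after the level with
$\ell/(2M)<\ell_j\leq\ell/M$. Each labeled set has measure at most $\ell/M$ and
$a_{j+1}=\ell_{j+1}$ on it, so it contributes a term at most $C$.

Cover $(0,\ell)$ by $O(M^7)$ intervals $I$ and fix an outcome for which all these bounds
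hold. Then (iii) follows if $B$ and $C_0$ are large enough.
\end{proof}

\subsection*{The hierarchy}

We now alternate Lemma~\ref{spread} with a Calder\'on--Zygmund decomposition.

\begin{prop}\label{hier}
There is $W\leq C\tau^3$ such that, with $\nu=\mu/W$, the following holds. There is a tree
of Borel subsets of $X$, whose generations are called alternately \emph{strands} and
\emph{blocks}, and each strand $S$ has a Borel function $v_S:S\to\Rset$, so that:
\begin{enum}
\item The root is the strand $X$, and its only block is $X$. Every strand $S$ is the
disjoint union of its countably many blocks. They have positive measure, and there are
disjoint open intervals $J_Y$ such that $v_S$ takes $\nu|_Y$ to Lebesgue measure on $J_Y$,
for each block $Y$ of $S$.
\item Every block $Y$ of $S$ contains $B$ strands. They cover $Y$ up to $\nu$-measure
$C\nu(Y)/M$. Each is at distance at least $\nu(Y)/M^2$ from the others and from
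$S\setminus Y$.
\item If $S'$ is one of these strands, then $|v_{S'}-Av_S|\leq\nu(Y)/M^6$ on $S'$, and all
blocks of $S'$ have $\nu$-measure at most $\nu(Y)/M^6$.
\item $|v_S(x)-v_S(x')|\leq d(x,x')+\nu(Y)/M^6$ for $x\in Y$ and $x'\in S$.
\end{enum}
\end{prop}

The important feature is the factor $A$ in (iii). On passing from a block to its strands,
the same mass is laid out on a line $A$ times longer, and the coordinate is still
essentially $1$-Lipschitz.

\begin{proof}
Let $W=C_1\Lambda$ with a large constant $C_1$. Each strand $S$ will come with a
$1$-Lipschitz function $u$; for the root take $u=0$. Let $\theta$ be the image of $\mu|_S$
under $u$, and let $U_S$ be the union of all open intervals $I$ with $\theta(I)>\Lambda|I|$.
Since $u$ extends to $X$, \eqref{Z} shows that $\theta$ is singular, so it is carried by
$U_S$. Remove from $S$ the null set $\{u\notin U_S\}$. The blocks of $S$ are the sets
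$Y=S\cap u^{-1}(I_Y)$, where $I_Y$ runs through the components of $U_S$.

Put $\ell=|I_Y|$. The usual covering argument on the line gives $\mu(Y)\geq\Lambda\ell/2$.
The endpoints of $I_Y$ are outside $U_S$, so an interval of length $s$ ending at one of
them has $\theta$-measure at most $\Lambda s$. Thus
$\ell/(2C_1)\leq\nu(Y)\leq\ell/C_1$, and Lemma~\ref{spread} applies to $u-\inf I_Y$.
It yields a function $w$ and sets $S_1,\dots,S_B$. These sets, each with the function $w$,
are the strands of $Y$. This defines the tree and proves (ii).
Put $\eta=\ell/M^7\leq\nu(Y)/M^6$.

As $\nu$ has no atoms, there is a Borel function $\psi_Y$ on $Y$ that takes $\nu|_Y$ to
Lebesgue measure on $[0,\nu(Y)]$ and satisfies
$$
  \nu\{w<w(x)\}\leq\psi_Y(x)\leq\nu\{w\leq w(x)\}.
$$
By Lemma~\ref{spread}(ii) and (iii), for $x,x'\in Y$,
\begin{gather*}
  |\psi_Y(x)-\psi_Y(x')|\leq d(x,x')+\eta,\\
  \psi_Y(x)\leq u(x)-\inf I_Y,\qquad\nu(Y)-\psi_Y(x)\leq\sup I_Y-u(x).
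\end{gather*}
We shall choose a nondecreasing $1$-Lipschitz $\Phi_S:\Rset\to\Rset$ that maps each $I_Y$
affinely onto an interval $J_Y$ of length $\nu(Y)$, and put $v_S=\inf J_Y+\psi_Y$ on $Y$.
Any such choice gives (i), and the displayed inequalities give (iv). For the root the
choice is arbitrary.

Let $S'$ be a strand of the block $Y$ of $S$. By Lemma~\ref{spread}(iii) the components
of $U_{S'}$ are shorter than $\eta$, which gives the second half of (iii). Choose points
$z_j\notin U_{S'}$, $j\in\Zset$, with $\eta\leq z_{j+1}-z_j\leq2\eta$. For the same reason,
$U_{S'}$ occupies at most a tenth of $[z_j,z_{j+1}]$. Prescribe
$$
  \Phi_{S'}(z_j)=A\bigl(\inf J_Y+\nu\{x\in Y:w(x)<z_j\}\bigr).
$$
The prescribed increment over $[z_j,z_{j+1}]$ is at least the total $\nu$-measure of the
blocks of $S'$ lying there. If $C_1$ is large, it is at most $(z_{j+1}-z_j)/2$. Hence we
can give each block its required length and distribute the rest uniformly over
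$[z_j,z_{j+1}]\setminus U_{S'}$, with slope at most $1$. If $x\in S'$ and
$z_j<w(x)<z_{j+1}$, then both $v_{S'}(x)$ and $Av_S(x)$ lie between $\Phi_{S'}(z_j)$ and
$\Phi_{S'}(z_{j+1})$. This proves (iii).
\end{proof}

\section{Ordering most of a measure}\label{sec:ord}

The following theorem is the core of the paper. It spans more than $K$ scales, at a cost
that is only a power of $\log K$.

\begin{thm}\label{order}
Assume~\eqref{F} and~\eqref{Z}. Let $K$ be an integer, large in terms of $D$, and let
$m=K^{-3K}\mu(X)$. There are disjoint Borel sets $E_1,\dots,E_N$ of $\mu$-measure $m$ such
that $Nm\geq(1-1/K)\mu(X)$ and
$$
  |i-j|\leq3+C(\log K)^4\,\frac{d(x,x')}m\qquad\text{for }x\in E_i,\ x'\in E_j.
$$
\end{thm}

Its proof occupies this section. Take the hierarchy of Proposition~\ref{hier} with
$M=K^3$. \emph{Mass} means $\nu$-measure. Let $4\leq L<M$; the constants below do not depend
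on $L$, which will be a multiple of $\log K$. Put
$$
  t_k=M^{-k}\nu(X)/L.
$$
The \emph{date} of a block $Y$ is the integer $k$ with $M^2t_k\leq\nu(Y)<M^3t_k$.
The root block has date $2$. Dates increase strictly down the tree, so blocks of the same
date are disjoint. For a block of date $k$, the distances in Proposition~\ref{hier}(ii) are
at least $t_k$, and the errors in (iii) and (iv) are at most $t_{k+1}$. We disregard the
null set of points $x$ for which some $v_S(x)$ is an endpoint of an interval under
consideration.

\subsection*{Cells and pieces}

Think of $[0,t_0]$ as a time interval during which the points of $X$ are to be visited,
at the rate of $L$ units of mass per unit of time.

At \emph{stage} $k=0,\dots,K$ we have finitely many nonoverlapping time intervals of length
$t_k$, called \emph{cells}. Each cell has finitely many \emph{pieces} $(S,J)$, where $S$ is
a strand and $J$ is a compact interval. The \emph{points} of the piece are those $x\in S$
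with $v_S(x)\in J$. One piece of each cell is the \emph{host}. It has $|J|\geq Lt_k/2$ and
carries an integer called its \emph{age}. The other pieces are \emph{guests} and have
$|J|=t_k$. Let $X_k$ be the set of points of all pieces. We maintain three properties.
\begin{enumerate}[\rm(a)]
\item Distinct pieces have disjoint sets of points, and the intervals of the pieces of one
strand do not overlap. Each cell has mass at least $Lt_k$.
\item If $(S,J)$ is a piece, $Y$ is a block of $S$ and $J$ meets $J_Y$, then $Y$ has date
at least $k$.
\item For each strand $S$ that occurs, some nondecreasing $1$-Lipschitz
$F_S:\Rset\to\Rset$ maps the interval of each piece of $S$ onto its cell.
\end{enumerate}
At stage $0$ there is one cell $[0,t_0]$, with no guests and with the host
$(X,\overline{J_X})$ of age $0$.

\subsection*{Construction}

Step $k$ leads from stage $k$ to stage $k+1$. Call a piece $(S,J)$ \emph{ripe} if
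$J\subs J_Y$ for a block $Y$ of $S$ of date $k$. Consider a cell $I=[y_0,y_1]$ with $n$
ripe guests. We \emph{abandon} it if
\begin{enumerate}[\rm({A}1)]
\item one of its pieces is not ripe but meets $J_Y$ for a block $Y$ of its strand of date
$k$, or
\item its mass exceeds $2Lt_k$, or
\item $n$ plus the age of the host exceeds $L/2$.
\end{enumerate}
Otherwise we proceed as follows.

\emph{The queue.} Replace each ripe piece $(S,J)$ by the $B$ pieces $(S',AJ)$, where $S'$
runs through the strands of its block. Put these new pieces in a queue, in a fixed order.
If the host is not ripe, put it at the end of the queue. Every queued piece
$(S,[\alpha,\beta])$ gets a \emph{lower} and an \emph{upper line},
$$
  y\mapsto\alpha+\xi+(y-y_0),\qquad y\mapsto\beta-\xi'-(y_1-y),
$$
where all the variables $\xi,\xi'$ are independent and uniform in $[5t_{k+1},6t_{k+1}]$.
These lines are \emph{born} at step $k$. Since $\beta-\alpha\geq2t_k$, the first lies below
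the second. An unripe guest $(S,[\alpha,\beta])$ keeps its old line $\alpha+(y-y_0)$.

\emph{The service.} As $y$ runs through $I$, a marker moves through the interval of each
piece, visiting the points whose coordinates it passes. The marker of an unripe guest
follows its line. The queued pieces are \emph{served} one after another, starting at
time $y_0$. The marker of such a piece follows the lower line until its service begins.
It is served until it reaches the upper line, which it follows from then on.

Let $\sigma_k(y)$ be the number of markers that at time $y$ are not being served and lie
in an interval $J_Y$ of their strand. Together they visit mass at rate $\sigma_k(y)$.
The served marker visits mass at rate
$$
  \max\{L-\sigma_k(y),L/2\},
$$
and jumps over massless intervals. By Proposition~\ref{hier}(i) its speed is at least
$L/2$. Everything stops at time $y_1$, whether or not the queue is finished.

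\emph{The new cells.} Choose a grid of mesh $t_{k+1}$, common to all cells, with an
independent uniform offset. The cells of stage $k+1$ are the grid intervals that lie in
the interior of the service period of one piece. The pieces of a new cell are given by the
intervals that the markers traverse during it. The served one is the host. If it comes
from the old, unripe host, its age is the old age plus $n$. Otherwise its age is $0$.
\smallskip

Put $\sigma_k=0$ outside the cells just treated, and let
$$
  \Delta_k=\int(\sigma_k-L/2)_+\,dy,\qquad\Delta_{-1}=0.
$$
During service the total rate is $L+(\sigma_k-L/2)_+$. Hence the new cells have mass at
least $Lt_{k+1}$, and their \emph{excesses} over this value add up to at most $\Delta_k$.
Because $\xi,\xi'\geq5t_{k+1}$, a point visited in $(S',AJ)$ is a point of $(S,J)$.
So $X_{k+1}\subs X_k$ and (a) persists. Property (b) follows from (A1).

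For (c), start with $F_{S'}(z)=F_S(z/A)$ for each new strand $S'$. Then redefine each
function, on the interval of each piece, as the time at which the marker passes the
given position. Use $y_0$ before the initial position and $y_1$ after the final one.
Since all markers have speed at least $1$, the functions remain $1$-Lipschitz.

\subsection*{Distances and losses}

The next two lemmas hold for every outcome.

\begin{lem}\label{dist}
If $x,x'\in X_K$ belong to cells of stage $K$ with left endpoints $y,y'$, then
$|y-y'|\leq4d(x,x')+3t_K$.
\end{lem}
\begin{proof}
Let $k\leq K$ be the last stage at which $x$ and $x'$ belong to pieces of the same
strand $S$. By (b) and Proposition~\ref{hier}(iv),
$|v_S(x)-v_S(x')|\leq d(x,x')+t_k$. The cells are nested, so (c) gives
$|y-y'|\leq d(x,x')+3t_k$. If $k<K$, one of the points passes at step $k$ into a strand
of a block $Y$ of date $k$. The other lies in $S\setminus Y$ or in another strand of $Y$.
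Thus $d(x,x')\geq t_k$.
\end{proof}

\begin{lem}\label{loss}
Let $\Omega_k$ be the union of the cells of stage $k$ that satisfy {\rm(A3)}. Then
$$
  \nu(X_k\setminus X_{k+1})\leq CL\nu(X)/M+C(\Delta_{k-1}+\Delta_k)+2L|\Omega_k|.
$$
\end{lem}
\begin{proof}
The cells satisfying (A2) have total mass at most $2\Delta_{k-1}$, and every other cell has
mass at most $2Lt_k$. There are at most $\nu(X)/(M^2t_k)$ blocks of date $k$, and each
causes (A1) in at most two cells. This accounts for the abandoned cells.

A ripe piece has mass at least $t_k$, so there are at most $C\nu(X)/t_k$ queued pieces in
all. Mass is lost from a treated cell $I$ in four ways.

First, a point may belong to no strand of its ripe block, or its coordinate in a queued
piece may fall outside $[\alpha+\xi,\beta-\xi']$. Call the mass of these points $\delta_I$.
By Proposition~\ref{hier} and the count of queued pieces,
$\sum_I\delta_I\leq C\nu(X)/M$.

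Second, the queue may be unfinished. Then mass at least $Lt_k$ was visited, so the
unvisited mass is at most the excess of $I$.

Third, the queue may finish at a time $y^*<y_1$, and the mass $\int_{y^*}^{y_1}\sigma_k$
visited afterwards is lost. In this case the total mass visited is at least
$Lt_k-\delta_I$, whence
$$
  \int_{y^*}^{y_1}(L-\sigma_k)\leq\delta_I+\int_{y_0}^{y^*}(\sigma_k-L/2)_+.
$$
Since $\sigma_k\leq(L-\sigma_k)+2(\sigma_k-L/2)_+$, the loss is at most
$\delta_I+2\int_I(\sigma_k-L/2)_+$.

Fourth, up to $2t_{k+1}$ of each service period is not covered by new cells. Altogether
this costs at most $CL\nu(X)/M+\Delta_k$.
\end{proof}

\subsection*{Families of lines}

It remains to show that $\sigma_k$ and the ages are rarely large. Fix a step $r<K$ and
a time $y$, and in this subsection condition on all the grids.

The position $z$ at time $y$ of a line born at step $k$ on a strand $S$ is uniform in an
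interval $H$ of length $t_{k+1}$. This interval is known before the variable $\xi$ of the
line is drawn. Suppose $z\in J_Y$, where $Y$ is a block of $S$ of date $j$; necessarily
$j>k$. If $j<K$, we give the line $2B$ \emph{children}. They are the lines that step $j$
would create from it if it were a ripe guest in the grid interval of length $t_j$
containing $y$. They live on the strands of $Y$, and their positions at time $y$ have the
form
\begin{equation}\label{child}
  Az+\gamma\pm\xi,\qquad|\gamma|\leq At_j,
\end{equation}
with $\gamma$ independent of $z$. We create the children, with fresh variables $\xi$, even
if the line is not a guest there or the cell has been lost. A line and all its descendants
form a \emph{family}. The \emph{score} of the family is the number of its lines that at
time $y$ lie in the interval of a block of date greater than $r$.

Lines that come directly from the host of the cell containing $y$ are called
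\emph{primary}. More precisely, if the host is ripe, these are the $2B$ lines of its new
pieces. If it is not ripe, its lower line is primary provided that
\begin{equation}\label{pause}
  y\leq y_0+2nt_k/L.
\end{equation}
Let $T_r(y)$ be the sum of the scores of the families of all primary lines born at steps
$k\leq r$.

The pieces queued before an unripe host have mass at most $nt_k$ to visit, so this host
follows its lower line only at times satisfying~\eqref{pause}. It follows its upper line
only after the queue is finished, so that line never becomes a guest. Every other line
in use at time $y$ belongs to a primary family. Consequently
\begin{equation}\label{dom}
  \sigma_r(y)\leq1+T_r(y),\qquad\Omega_k\subs\bigcup_{r<k}\{T_r>L/2\}.
\end{equation}
For the inclusion, let $y\in\Omega_k$ and let $r$ be the step at which the present host was
queued as a new piece. (The initial host never has guests.) This host has been in service
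at time $y$ at every step since. So all the ripe guests counted in (A3) are distinct lines
counted by $T_r(y)$.

We discount each point by the number of times it still has to ripen up to step $r$. Let
$N_k(x)$ be the number of blocks containing $x$ whose dates lie in $(k,r]$, and let
$\nu_k=2^{-N_k}\nu$. The \emph{weight} of a line born at step $k$ on $S$ is
$$
  \pi=\nu_k\{x\in S:v_S(x)\in H^*\}/t_{k+1}\leq7,
$$
where $H^*$ is the $3t_{k+1}$-neighborhood of $H$.

\begin{lem}\label{family}
Let $\kappa=1/(1+56B)$. The score $T$ of the family of a line of weight $\pi$ satisfies
$\Ex e^{\kappa T}\leq e^{4\kappa\pi}$.
\end{lem}
\begin{proof}
We use downward induction on the step $k$ of birth. Given $z$, the families of the
children are independent. Thus $\Ex[e^{\kappa T}\mid z]\leq e^{\kappa g(z)}$, where
$g=g_0+4g_1$, $g_0$ is the indicator that the line itself scores, and $g_1$ is the total
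weight of its children. As $\kappa g\leq1$, we have
$\Ex e^{\kappa g}\leq e^{2\kappa\Ex g}$. So it suffices to show that $\Ex g\leq2\pi$.

On a block of $S$ of date greater than $r$ we have $N_k=0$. Hence $\Ex g_0\leq\pi$.

Let $Y$ be a block of $S$ of date $j$ with $k<j<K$, and let $x$ lie in a strand of $Y$.
For $z\in H\cap J_Y$, two children live on that strand. By~\eqref{child}, $x$ is counted
in the weight of either one for a set of values $z$ of length at most $7t_{j+1}/A$.
If it is counted at all, then $|v_S(x)-z|\leq2t_j$ by Proposition~\ref{hier}(iii), so
$v_S(x)\in H^*$. Also $\nu_j\leq2\nu_k$ on $Y$. Integrating in $z$ and summing over $Y$,
we get $\Ex g_1\leq28\pi/A\leq\pi/4$.
\end{proof}

\subsection*{The total weight of primary lines}

A primary family may be started at each of the $K$ steps. The discount makes their total
weight bounded on average nonetheless.

\begin{lem}\label{tail}
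$\Ex\int_0^{t_0}e^{cT_r(y)}\,dy\leq Ct_0$ for every $r<K$.
\end{lem}
\begin{proof}
For $k\leq r$ let $Z_k(y)$ be the supremum of the total weight of the primary lines born
at step $k$, taken over the times that lie in the same cell of stage $k$ and the same grid
interval of length $t_{k+1}$ as $y$. Put $Z_k(y)=0$ if $y$ is in no treated cell.
Then $0\leq Z_k\leq14B$. Write $Z=\sum_{k\leq r}Z_k$.

We may draw, together with each line that comes from a host, all the variables $\xi$ that
its descendants could need. The primary lines of step $k$ and their weights are determined
by the grids and the earlier draws. Given these, their families are independent.
Applying Lemma~\ref{family} step by step, we obtain for every $y$
\begin{equation}\label{super}
  \Ex\exp\bigl(\kappa T_r(y)-4\kappa Z(y)\bigr)\leq1.
\end{equation}

Now let $y$ be uniform in $[0,t_0]$, and reveal the random choices in their original order.
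Let $\mathcal G_k$ be generated by the choices made in the steps before $k$ and by the grid
intervals of lengths $t_1,\dots,t_k$ that contain $y$. Then $Z_k$ is
$\mathcal G_{k+1}$-measurable. We claim that
\begin{equation}\label{carl}
  \Ex\Bigl[\,\sum_{k<j\leq r}Z_j\Bigm|\mathcal G_k\Bigr]\leq C.
\end{equation}

Call a point $x$ \emph{exposed} at step $j$ if it belongs to the host $(S,J)$ of a treated
cell and the distance from $v_S(x)$ to the nearer endpoint of $J$ is at most
$$
  s=\begin{cases}t_j&\text{if the host is ripe},\\
  2nt_j/L+9t_{j+1}&\text{otherwise}.\end{cases}
$$
Only exposed points are counted in the weights of primary lines. Each is counted in $Z_j$
for a set of times of length at most $Ct_{j+1}$. Hence the integral of $Z_j$ over a cell
is at most $C$ times the $\nu_j$-measure of its exposed points.

Fix $x$, and condition on everything that precedes the choice of the grid of mesh $t_j$.
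To be exposed at step $j$, the point $x$ must have been visited by a served marker at step
$j-1$, say at time $y_x$. If its new cell is treated, then the ripeness and the age of the
host, as well as the number $n=n_j(x)$, are already determined. Indeed, by (A1) a piece is
then ripe exactly when its marker at time $y_x$ is in a block of date $j$.
The served marker has speed at least $L/2$, so exposure requires a grid point within
$2s/L$ of $y_x$. The conditional probability of exposure is therefore at most
$$
  \frac CL\quad\text{if the host is ripe},\qquad
  \frac CL\Bigl(\frac{n_j(x)}L+\frac1M\Bigr)\quad\text{otherwise}.
$$
It is zero if (A3) would hold.

Consider the steps strictly between two consecutive dates of blocks containing $x$.
During this period $N_j(x)$ is constant, and once $x$ is in a guest it cannot return to a
host. While it stays in a host, the age grows by $n_j(x)$ at each step. So by (A3) the
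numbers $n_j(x)$ that contribute add up to at most $L/2$. Since $K\leq M$, the conditional
probabilities over one period add up to at most $C/L$. The same bound holds for the steps
before the first date. Each date up to $r$ contributes another $C/L$ and lowers $N_j(x)$
by one. Summing a geometric series, we find
$$
  \Ex\Bigl[\,\sum_{k<j\leq r}2^{-N_j(x)}\mathbf 1_{\{x\text{ exposed at step }j\}}
  \Bigm|\text{steps before }k\Bigr]\leq\frac CL.
$$
Integrate over the points of a treated cell of stage $k$, whose mass is at most $2Lt_k$,
and divide by $t_k$. This proves~\eqref{carl}, since its left side vanishes off the
treated cells.

We finish with Khas'minski\u{\i}'s argument~\cite{Kha}. By~\eqref{carl} and boundedness,
$\Ex[\sum_{j\geq k}Z_j\mid\mathcal G_{k+1}]\leq C$. Successive conditioning gives
$$
  \Ex Z^i\leq i!\,\Ex\sum_{k_1\leq\dots\leq k_i}Z_{k_1}\cdots Z_{k_i}\leq i!\,C^i,
$$
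so $\Ex e^{cZ}\leq2$. Together with~\eqref{super} and H\"older's inequality, this proves
the lemma.
\end{proof}

\subsection*{Proof of Theorem~\ref{order}}

By~\eqref{dom} and Lemma~\ref{tail}, $\Ex\Delta_k\leq Ct_0e^{-cL}$ and
$\Ex|\Omega_k|\leq CKt_0e^{-cL}$. Lemma~\ref{loss} thus yields
$$
  \Ex\bigl[\nu(X\setminus X_K)+\Delta_{K-1}\bigr]\leq C\bigl(KL/M+K^2e^{-cL}\bigr)\nu(X).
$$
Take $L$ to be a large constant times $\log K$. As $M=K^3$, the right side is at most
$\nu(X)/K$. Fix an outcome that does no worse than the mean.

Number the cells of stage $K$ from left to right. Among the points of the $i$-th cell
choose a Borel set $E_i$ of mass exactly $Lt_K$, so that $\mu(E_i)=WLt_K=m$. This discards
mass at most $\Delta_{K-1}$. By Lemma~\ref{dist},
$|i-j|\leq3+4WL\,d(x,x')/m$ for $x\in E_i$, $x'\in E_j$. Finally, $WL\leq C(\log K)^4$.
\qed

\section{Mapping onto a segment}\label{sec:map}

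\begin{thm}\label{main}
Let $X$ be an analytic metric space of finite Nagata dimension. Let $p,q\geq0$ and
$p+q>4$. If $\hm^g(X)>0$ for $g(r)=r\LL(r)^{-p}$, then there is a surjection
$f:X\to[0,1]$ with modulus $r\LL(r)^q$.
\end{thm}
\begin{proof}
Constants may now depend on all the data. By Howroyd's version of Frostman's
lemma~\cite{How} there is a nonzero Borel measure $\mu$ with compact support $X'$ such
that $\mu(E)\leq g(\diam E)$ for all Borel $E$. We may assume $\mu(X')\leq1$.

It is enough to find a real function with the required modulus on a subset of $X'$, whose
image has positive outer measure. Indeed, the modulus is equivalent to a concave one, so
McShane's formula extends the function to $X$. The image $P$ of $X'$ is then a compact set
of positive measure, and we compose with $y\mapsto|P\cap(-\infty,y]|/|P|$. In particular
we may assume that $X'$ satisfies~\eqref{Z}.

Let $K_j=2^{2^j}$ for $j\geq j_0$, where $j_0$ is large. We build nested families of
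disjoint Borel sets. All sets of generation $j$ have the same measure $m_j$, and generation
$j_0$ is $\{X'\}$. Let $E$ be of generation $j$. Considering $r\leq\sqrt{m_j}$ and
$r>\sqrt{m_j}$ separately, we see that
$$
  \min\{g(r),m_j\}\leq Cr\LL(m_j)^{-p}.
$$
So $c\LL(m_j)^p\mu|_E$ satisfies~\eqref{F}. Apply Theorem~\ref{order} to this measure with
$K=K_j$, taking the sets $E_i$ inside $E$. Unite these sets in consecutive groups of $j^2$,
skipping three sets after each group and dropping an incomplete last group. The unions are
the successors of $E$. They have measure $m_{j+1}=j^2K_j^{-3K_j}m_j$ and cover all but a
fraction $C/j^2$ of $E$, with an absolute constant $C$.

Note that $\LL(m_j)\geq c2^j$. Points $x,x'$ in the $a$-th and $a'$-th successors,
$a\neq a'$, come from sets $E_i$ whose indices differ by at least $\max\{4,|a-a'|\}$.
Since $p+q>4$, it follows that
\begin{equation}\label{succ}
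  |a-a'|\,m_{j+1}\leq Cj^22^{4j}\LL(m_j)^{-p}\,d(x,x')\leq C\LL(m_j)^q\,d(x,x').
\end{equation}

Assign $[0,m_{j_0}]$ to $X'$. Inside the interval of each $E$, assign to its successors,
in their order, consecutive intervals of length $m_{j+1}$. The set $X_\infty$ of points
that belong to all generations has positive measure, because $\sum j^{-2}<\infty$. For
$x\in X_\infty$ let $f(x)$ be the common point of its intervals.

Suppose that $x,x'$ share a set of generation $j$ but not of generation $j+1$.
By~\eqref{succ},
$$
  |f(x)-f(x')|\leq\min\{m_j,\,C\LL(m_j)^qd(x,x')\}\leq Cd(x,x')\LL(d(x,x'))^q,
$$
where we use the first term if $d(x,x')\geq m_j$ and the second otherwise. Moreover,
$\mu(f^{-1}(I))\leq|I|+2m_j$ for every interval $I$ and every $j$. Hence $f(X_\infty)$ has
outer measure at least $\mu(X_\infty)>0$.
\end{proof}

\section{Regular sets that do not map onto cubes}\label{sec:ex}

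\begin{thm}\label{example}
Let $n\geq1$, $p,q\geq0$ and $p+nq<1$. Put $g(r)=r^n\LL(r)^{-p}$. There is a compact set
$X\subs\Rset^{n+1}$ with $\hm^g(X)>0$ such that $|f(X)|=0$ for every $f:X\to\Rset^n$ with
modulus $r\LL(r)^q$. If $p=0$, then $X$ is Ahlfors $n$-regular.
\end{thm}

We repeat, at all places and scales, a pattern that no Lipschitz map can spread evenly.
That this should force a null image is suggested by the blow-up arguments of David and
Semmes~\cite[Chapter~12]{DS}. The pattern is a relative of the combs used in the study of
graph bandwidth~\cite{CS}.

\subsection*{The pattern}

Normalize $\hm^n$ to agree with Lebesgue measure on $n$-planes. For a large integer $h$
let $\rho=1/(4h^2)$ and $\eps=\rho^h$. Define
$$
  G_1=[0,1)^n\times\{0\},\qquad
  G_{i+1}=G_1\cup\bigcup_{z\in\{0,\dots,h^2-1\}^n}\bigl(\rho G_i+(4\rho z,\rho)\bigr),
$$
and let $G=G_h$. This set consists of horizontal cubes, called \emph{sheets}, of sides
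$\rho^i$, $0\leq i<h$. Those of side $\rho^i$ lie at height $\rho+\dots+\rho^i$ and have
total measure $4^{-ni}$. Thus $1+4^{-n}\leq\hm^n(G)\leq\frac43$. Moreover, uniformly in $h$,
\begin{equation}\label{reg}
  \hm^n(G\cap B(x,r))\asymp r^n\qquad\text{for }x\in G,\ r\leq1.
\end{equation}
Indeed, the ball meets boundedly many of the heights with $\rho^i\geq r$, and the
contributions of the other heights are dominated by a geometric series. For the lower
bound, $x$ is within $C\rho^{i+1}$ of a sheet of side at least $\rho^i$, for every $i$.

\begin{lem}\label{heavy}
For every $1$-Lipschitz $f:\Rset^{n+1}\to\Rset^n$ there is a cube $Q$ of side between
$\eps$ and $C$ such that $\hm^n(G\cap f^{-1}(Q))\geq ch|Q|$. Here $C,c$ depend only on $n$.
\end{lem}
\begin{proof}
Suppose first that the image of some closed sheet, of side $\ell$, contains no cube of
side $\delta=\ell/h$. Note that $\delta\geq\eps$. In each cube of the $\delta$-grid,
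project the image radially to the boundary from an interior point that it misses. The
$(n-1)$-skeleton of the grid has an open cover of multiplicity at most $n$ by sets of
diameter at most $\delta$. Pull this cover back to the sheet and pass to components.
By Lebesgue's covering theorem some component meets two opposite faces. Its
$\delta$-neighborhood in the sheet has measure at least $c\ell\delta^{n-1}=ch\delta^n$ and
is mapped into a cube of side $C\delta$, as required.

Otherwise the image of every closed sheet of side $\ell$ contains a cube of side $\ell/h$.
Unless the sheet is of the smallest size, one of the copies placed above it lies within
$C\ell/h^2$ of a preimage of the center of this cube. That whole copy is mapped into the
cube. Descending through the copies, we find a point in the images of $h$ distinct closed
sheets. The cube of side $2\eps$ centered there is as required.
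\end{proof}

\subsection*{Proof of Theorem~\ref{example}}

Fix $\beta$ with $p+nq<\beta<1$. For $k\geq k_0$, where $k_0$ is large, take the pattern
with $h=\lceil(\log k)^\beta\rceil$. Denote its parameter $\eps$ by $\eps_k$ and put
$P_k=G\cap\eps_k\Zset^{n+1}$. Then $\#P_k=\eps_k^{-n}\hm^n(G)$. Also $\eps_k\to0$ and
$\eps_k=k^{-o(1)}$, so
\begin{equation}\label{div}
  \sum_k\eps_k^n=\infty.
\end{equation}
Put $m_{k_0}=1$, $m_{k+1}=m_k/\#P_k$ and $r_k^n=m_k(\log k)^p$. Then
$\eps_k/2\leq r_{k+1}/r_k<\eps_k$ and $\LL(r_k)\asymp\log k$.

Start with a cube of side $r_{k_0}$. Replace each cube $x+[0,r_k]^{n+1}$ of generation $k$
by the disjoint cubes $x+r_kz+[0,r_{k+1}]^{n+1}$, $z\in P_k$. Let $X$ be the limit set and
$\mu$ the measure that gives mass $m_k$ to each cube of generation $k$. By~\eqref{reg},
$\mu(B(x,r))\asymp g(r)$ for $x\in X$ and $r\leq\diam X$. So $\hm^g(X)>0$, and $X$ is
Ahlfors regular if $p=0$.

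Let $f:X\to\Rset^n$ have modulus $r\LL(r)^q$, let $\theta$ be the image of $\mu$, and put
$s_k=r_k(\log k)^q$. Fix a cube of generation $k$, and evaluate $f$ at one point of $X$ in
each of its subcubes. This gives a $Cs_k$-Lipschitz map on $P_k$. Extend it to
$\Rset^{n+1}$ and apply Lemma~\ref{heavy}. Each subcube has mass comparable to
$m_k\eps_k^n$, and $f$ oscillates on it by at most $C\eps_ks_k$. After enlarging the cube
from the lemma by a constant factor, we obtain an open cube $Q$ of side between
$\eps_ks_k$ and $Cs_k$ that meets the image of our cube and satisfies
$$
  \theta(Q)/|Q|\geq chm_k/s_k^n\geq c(\log k)^{\beta-p-nq}.
$$
The right side tends to infinity with $k$.

Fix $\lambda>0$ and let $U$ be the union of all open cubes $Q$ with $\theta(Q)>\lambda|Q|$.
By the maximal inequality $|U|\leq C/\lambda$. We claim that $F=f(X)\setminus U$ is null.
For large $k$, within distance $Cs_k$ of each point of $F$ there is a cube of side
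$\eps_ks_k$ disjoint from $F$. Taking a maximal $C's_k$-separated subset of $F$, with $C'$
large, we see that
$$
  V_k=\{y:\eps_ks_k/4\leq\dist(y,F)\leq Cs_k\}
$$
has measure at least $c\eps_k^n|F|$. Since $s_{k+1}\leq2\eps_ks_k$ and $\eps_k\to0$, the
sets $V_k$ have bounded overlap. They lie in a bounded region, so~\eqref{div} forces
$|F|=0$. Thus $|f(X)|\leq C/\lambda$ for every $\lambda$.
\qed

\section{Comments and questions}\label{sec:rem}

\subsection*{General metric spaces}

Some geometric hypothesis is needed in Theorem~\ref{main}. Without one, a loss of nearly
a full logarithm can occur.

\begin{prop}
There is a compact metric space $X$ with $\hm^1(X)>0$ such that, for every $q<1$, every
real function on $X$ with modulus $r(\log(e+1/r))^q$ has a null image.
\end{prop}
\begin{proof}
Let $r_0=1$ and $r_{k+1}=r_k/N_k$, where $N_k\geq1/r_k$ is the number of vertices of a
graph $G_k$ from a fixed family of $3$-regular expanders. Put
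$\ell_k=r_k/\diam G_k\asymp r_k/\log N_k$. On $X=\prod G_k$ let
$d(x,x')=\ell_kd_{G_k}(x_k,x'_k)$, where $k$ is the first index at which $x$ and $x'$
differ. A ball of radius $j\geq1$ in $G_k$ has at most
$\min\{4^j,N_k\}\leq CjN_k/\log N_k$ vertices. Hence the product of the uniform probability
measures satisfies $\mu(B(x,r))\leq Cr$, and $\hm^1(X)>0$.

Let $f$ have the stated modulus, with $0\leq q<1$, and put $L=C(\log N_k)^q$. Fix
$x_0,\dots,x_{k-1}$. On each of the $N_k$ subcylinders $f$ oscillates by at most
$Lr_{k+1}$, and between adjacent ones it changes by at most $L\ell_k$. By expansion, all
but $N_k/\log N_k$ of them are mapped into one interval of length $CL\ell_k\log\log N_k$.
Summing over the $1/r_k$ cylinders gives $|f(X)|\leq CL\log\log N_k/\log N_k\to0$.
\end{proof}

\subsection*{The exponent}

By Theorems~\ref{main} and~\ref{example}, the critical value of $p+q$ for planar sets lies
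between $1$ and $4$. Three of our four factors come from Lemma~\ref{spread}. The schedule
of Section~\ref{sec:ord} costs only one, which suggests that the lower bound is the
right one.

\begin{question}
Does every Borel set of positive linear measure in a Euclidean space map onto $[0,1]$ with
modulus $r\LL(r)$?
\end{question}

\subsection*{Higher dimensions}

Proposition~\ref{hier} relies on the fact that disjoint intervals of the line can be
contracted independently of one another. Cubes in $\Rset^n$ cannot be, and our proof gives
nothing for $n\geq2$.

\begin{question}
Let $n\geq2$. Is there $q$ such that every Borel set $X$ in a Euclidean space with
$\hm^n(X)>0$ maps onto $[0,1]^n$ with modulus $r\LL(r)^q$?
\end{question}

By Theorem~\ref{example}, such a $q$ would have to be at least $1/n$.

\end{document}
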